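# Parameter Counting and the Identifiability of Training Data from Gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that we know a deep neural network with $d$ inputs and $P$ parameters, and are shown the gradient of its loss summed over a batch of $B$ samples. For which $B$ does this single vector determine the batch? Counting unknowns rules out $B>P/d$, whereas existing guarantees of exact recovery stop at batches no larger than the width of the network. We show that the count is essentially the only obstruction. For almost every fully connected tanh classifier with hidden widths at least $d$, and for arbitrary labels, almost every batch of size $B\le P/d-10d$ is determined by its gradient. The threshold is thus $(1+o(1))P/d$ whenever $P/d^2\to\infty$, and it grows quadratically with the width as soon as there are two hidden layers. We obtain corresponding results for regression, for partially observed gradients, and for the weights produced by linearized training. The proofs rest on one property of tanh networks: no large linear space of gradient coordinates can collapse on a curve through a typical input.

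## I. Introduction

### A. Background and previous work

In federated learning, a client keeps its data and releases only the gradient of the training loss on a batch. Experiments show that the batch can often be reconstructed from this gradient, and that reconstruction becomes harder as the batch grows [1], [2]. This raises a basic question: how large can a batch be and still be determined by its gradient?

A single input can be read off from the gradient of the first layer [2], [3]. For ReLU networks, exact recovery is possible if every sample activates neurons that no other sample activates [4]. The algorithm of [6] treats batches whose size exceeds neither the input dimension nor the width. Tensor decomposition recovers linearly independent inputs approximately when the network is sufficiently wide [5], and further attacks apply if the adversary may design the network [7]. As far as we know, all exact guarantees for networks of finite width require the batch to be no larger than the width.

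Comparing numbers of equations and unknowns, a heuristic used in [8], suggests a much higher threshold. The same comparison arises when data are reconstructed from trained weights [9], where recovery was proved at infinite width in [10]. Closest to our work is the "law of data reconstruction" of [11], which places the threshold at a number of parameters of the order of the input dimension times the number of samples. That paper proves an approximate statement for random-feature models above this scale and supports the law experimentally for neural networks.

We prove the law for gradients of tanh networks of any depth, with exact recovery and the sharp leading constant. Our results concern uniqueness given the exact gradient. We do not provide an efficient reconstruction algorithm.

### B. Why counting is not enough

The gradient on a batch has the form
$$
g=\sum_{i=1}^B r_i\,u(x_i), \tag{1}
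$$
where $u$ is a feature map obtained by backpropagation and the $r_i$ are scalars. Write $\hat x=(1,x)$. The coordinates of $u$ belonging to one neuron of the first layer are a scalar multiple of $\hat x$, which is why one sample is easy to recover.

For larger batches, a surplus of equations need not help. The feature map $u(x)=\hat x\hat x^{T}$ has about $d^2/2$ distinct coordinates. Yet already for $B=2$, the sum (1) has a continuum of decompositions. The reason is that $u$ maps the whole line through $x_1$ and $x_2$ into a space of dimension three. We will see that, for tanh networks, curves on which the features span too small a space are the only thing that has to be excluded.

### C. Formalizing the question

Fix $d\ge2$, $L\ge1$, and hidden widths $m_1,\dots,m_L\ge d$, and set $m_0=d$. For $x\in\mathbb R^d$, let
$$
h^0=x,\qquad z^l=W^lh^{l-1}+b^l,\qquad h^l=\tanh(z^l),\qquad 1\le l\le L.
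$$
We consider two kinds of output.

- *Regression.* The output is $f=\langle a,\hat h^L\rangle$, labels $y$ are real, and the loss is $\ell=\frac12(f-y)^2$.
- *Classification.* There are $C\ge2$ logits $f_c=\langle a_c,\hat h^L\rangle$, labels lie in $\{1,\dots,C\}$, and the loss is $\ell=\log\sum_c e^{f_c-f_y}$.

In classification we normalize $a_C=0$. Nothing is lost, since $\ell$ depends only on differences of logits, and the gradient with respect to $a_C$ is minus the sum of those with respect to the other $a_c$. We write $\theta\in\mathbb R^P$ for the vector of all remaining parameters.

**Definition 1** (Observation set). An *observation set* is a set $S\subset\{1,\dots,P\}$ that contains the incoming weights and the biases of the first two neurons of the first hidden layer. We write $p=|S|$, and $\nabla_S$ for the gradient with respect to the parameters in $S$.

The full gradient corresponds to $p=P$.

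**Definition 2** (Identifiability). The observed gradient of a batch $(x_i,y_i)_{i=1}^B$ is $\sum_i\nabla_S\ell(\theta;x_i,y_i)$. The batch is *identifiable* if every batch of size at most $B$ with the same observed gradient is a reordering of it.

The competing batch is arbitrary. In particular, it need not be close to the true one or carry the same labels. Throughout, "almost every" refers to Lebesgue measure and "analytic" means real analytic.

## II. The identifiability threshold

### A. Main results

**Theorem 1** (Classification). *For almost every $\theta$, the following holds for every observation set and all labels $y_1,\dots,y_B$. If*
$$Bd\le p-10d^2,$$
*then the batch $(x_i,y_i)_{i=1}^B$ is identifiable for almost all $x_1,\dots,x_B$.*

**Theorem 2** (Regression). *For almost every $\theta$ and every observation set, almost every batch of size $B$ is identifiable, provided that*
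$$B(d+1)\le p-9d^2.$$

The next result, proved in the Appendix, shows that these bounds are nearly optimal and that some assumption on the widths is necessary.

**Proposition 1** (Converse). *Let $\theta$ and $S$ be arbitrary.*

*(i) If $Bd>p$ in classification, or $B(d+1)>p$ in regression, then almost every batch shares its observed gradient with a continuum of other batches.*

*(ii) If, contrary to our standing assumption, $m_1<d$, then no batch of size $B>m_1$ is identifiable, however large the other layers are.*

Only a window of at most $10d$ batch sizes is left undecided. For $L$ hidden layers of width $m\gg d$ and a fixed number of classes, the threshold for the full gradient is asymptotic to $m+(L-1)m^2/d$. For example, take $d=784$, three hidden layers of width $4096$, and ten classes. Almost every batch is then identifiable for $B\le39{,}117$, and almost none is for $B\ge46{,}958$.

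For the full gradient, both theorems also hold for the logistic activation, as the two kinds of network differ by an invertible linear change of parameters. Theorem 2 further applies to training in the linearized regime [19].

**Corollary 1.** *Consider regression with $B(d+1)\le P-9d^2$, and fix $\lambda\ge0$. To a training set associate the minimizer $\vartheta$, of least norm if $\lambda=0$, of*
$$
\sum_i\big(f(x_i)+\langle\nabla_\theta f(x_i),\vartheta\rangle-y_i\big)^2+\lambda\|\vartheta\|^2 .
$$
*For almost every $\theta$, almost every training set of size $B$ is determined by $\vartheta$, up to order, among all training sets of size at most $B$.*

### B. Gradient features along curves

Define the feature map $u:\mathbb R^d\to\mathbb R^S$ by $u=\nabla_Sf$ in regression, and by
$$
u=u_y=\nabla_S\sum_{c\ne y}e^{f_c-f_y}
$$
in classification. The gradient of one sample is $(f(x)-y)\,u(x)$ in the first case. In the second case it is
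$$
\psi_y(x)=\rho_y(x)\,u_y(x),\qquad \rho_y=\Big(\sum_ce^{f_c-f_y}\Big)^{-1}>0 .
$$

Let $z(x)\in\mathbb R^M$ list the entries of $z^1,\dots,z^L$, followed in classification by $f_1,\dots,f_{C-1}$. Note that $M\ge d$.

**Definition 3** (Admissibility). We call $\theta$ *admissible* if the following hold.

- (A1) The entries of $W^2,\dots,W^L$ are nonzero. So are the entries of $a$ in regression, and those of $a_c-a_{c'}$, for $c\neq c'$, in classification.
- (A2) For every rational $d\times M$ matrix $Q$ of rank $d$, the function $x\mapsto\det(Q\,\partial z/\partial x)$ is not identically zero.

**Lemma 1.** *Almost every $\theta$ is admissible.*

We prove Theorems 1 and 2 for every admissible $\theta$, and fix such a $\theta$ from now on. The central step is the following.

**Proposition 2** (No collapsing curves). *Let $V\subset\mathbb R^S$ be a subspace of codimension at least $9d^2$. There is a null set $N\subset\mathbb R^d$ such that, for every nonconstant analytic curve $\gamma$ with $\gamma(0)\notin N$, the vectors $u(\gamma(t))$ span a subspace of dimension at least $d+2$ in $\mathbb R^S/V$.*

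Informally, the reason is this. By a theorem of Ax [16], the activations of the network behave like independent variables, and passing to a curve creates at most $2d-2$ relations among them and the inputs. On the other hand, any $9d^2$ independent combinations of gradient coordinates have at least $3d-1$ algebraically independent ratios. This can be seen from their leading terms, that is, from their growth as the activations become large. At least $d+1$ independent ratios therefore survive on the curve.

The passage from curves to uniqueness in Theorem 2 follows the approach to secant varieties through Terracini's lemma and contact loci [12], [13]. Additive windows like ours are known for algebraic varieties with a large symmetry group [14], but our feature maps are transcendental. In classification the scalars in (1) are not free, and we use instead a second-order argument related to the theory of translation manifolds [15]. Bounding dimensions by leading monomials is a standard device, see, e.g., [17].

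### C. Organization of the remainder of the paper

Section III establishes Proposition 2 and two of its consequences. Section IV proves Theorem 2 and Corollary 1, and Section V proves Theorem 1. The proofs of Proposition 1 and of Lemmas 1, 3, and 5 are in the Appendix.

## III. Algebraic independence and the proof of Proposition 2

### A. A polynomial model of backpropagation

We use the following form of the Ax–Schanuel theorem.

**Proposition 3** (Ax [16, Thm. 3]). *Let $v_1,\dots,v_k$ be analytic functions on a connected open subset of $\mathbb R^s$, no nontrivial rational combination of which is constant. Then*
$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(v_1,\dots,v_k,e^{v_1},\dots,e^{v_k})\ \ge\ k+\operatorname{rank}(\partial v_i/\partial t_j),
$$
*where the rank is the generic rank.*

In classification, fix the label $y$. Let $\eta(x)\in\mathbb R^n$, with $n=d+M$, list the entries of $h^0,\dots,h^L$, followed in classification by the numbers $e^{f_c-f_y}$, $c\ne y$. The entries of $z$ are affine functions of $\eta$. Their exponentials are algebraic over $\mathbb C(\eta)$, because $e^{2t}=(1+\tanh t)/(1-\tanh t)$ and $f_C=0$.

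**Lemma 2.** *The $n$ components of $\eta$ are algebraically independent over $\mathbb C$.*

*Proof.* Every nonzero rational row vector is a row of a rational $d\times M$ matrix of rank $d$. By (A2), no nontrivial rational combination of the entries of $z$ is constant, and $\partial z/\partial x$ has generic rank $d$. Proposition 3 now gives $\operatorname{trdeg}_{\mathbb C}\mathbb C(\eta)\ge M+d$. ∎

Introduce a variable $H^l_\nu$ for each entry $h^l_\nu$, where $0\le l\le L$, and put $H^l_0=1$. We treat the output as layer $L+1$.

- In classification, this layer has one node for each $c\ne y$, with a variable $T_c$ standing for $e^{f_c-f_y}$ and with weights $W^{L+1}_{c\nu}=a_{c\nu}-a_{y\nu}$.
- In regression, it has a single node, with $T_1=1$ and $W^{L+1}_{1\nu}=a_\nu$.

Define polynomials by
$$
\Delta^{L+1}_c=T_c,\qquad 
\Delta^l_\nu=\big(1-(H^l_\nu)^2\big)\sum_\mu W^{l+1}_{\mu\nu}\Delta^{l+1}_\mu,\qquad 
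\Phi_{l\nu\kappa}=\Delta^l_\nu H^{l-1}_\kappa,
$$
where $0\le\kappa\le m_{l-1}$. There are $P$ polynomials $\Phi_{l\nu\kappa}$.

By the chain rule, the coordinates of the full feature map are the functions $\Phi_{l\nu\kappa}\circ\eta$, with one exception. In classification with $y\neq C$, the output coordinates of class $y$ are $-\sum_{c\ne y}\Phi_{L+1,c,\kappa}\circ\eta$, and class $C$ has no coordinates. In all cases, the coordinates arise from the $\Phi_{l\nu\kappa}\circ\eta$ by an invertible linear transformation.

### B. Leading monomials

Fix a monomial order in which $H^l_1$ is the largest variable of layer $l$, and let $T_*$ be the largest of the $T_c$. By (A1) and downward induction on $l$, the leading monomial of $\Phi_{l\nu\kappa}$ is
$$
\begin{cases}
T_*\displaystyle\prod_{k=l+1}^{L}(H^k_1)^2\cdot(H^l_\nu)^2\,H^{l-1}_\kappa, & l\le L,\\[2mm]
T_\nu\,H^L_\kappa, & l=L+1.
\end{cases}\tag{2}
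$$
Such a monomial has degree $2$ in each of the layers $l,\dots,L$ and degree at most $1$ in layer $l-1$. It therefore determines $l$, and then also $\nu$ and $\kappa$. In particular, the $\Phi_{l\nu\kappa}$ are linearly independent.

Together with Lemma 2, this gives the following fact, which we use repeatedly. For $\nu=1,2$, the block of $u$ belonging to neuron $\nu$ of the first layer is
$$
\delta_\nu(x)\,\hat x,\qquad\text{where }\delta_1,\delta_2\text{ are linearly independent analytic functions.}\tag{3}
$$

**Lemma 3.** *A set of exponent vectors of monomials (2) whose affine hull has dimension $R$ has at most $R^2+3R+1$ elements.*

### C. Proof of Proposition 2

For $\xi\in V^\perp$, we have $\langle\xi,u\rangle=q_\xi\circ\eta$ with $q_\xi$ in the span of the $\Phi_{l\nu\kappa}$, and $\xi\mapsto q_\xi$ is injective. The $q_\xi$ thus form a space of dimension at least $9d^2$. This space has at least $9d^2$ distinct leading monomials, all of the form (2). For $R=3d-2$, we have
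$$R^2+3R+1=9d^2-3d-1<9d^2 .$$
By Lemma 3, the space contains polynomials $q_0,\dots,q_{3d-1}$ whose leading exponents are affinely independent.

Distinct monomials of the same degree in $q_0,\dots,q_{3d-1}$ then have distinct leading monomials. Hence the $q_i$ satisfy no nontrivial homogeneous relation, and the components of
$$
\pi=(q_1/q_0,\dots,q_{3d-1}/q_0)
$$
are algebraically independent. It follows that $\pi$ is defined and is a submersion on a nonempty Zariski open set $O\subset\mathbb C^n$. Its fibers in $O$ have dimension $n-3d+1$.

Let $N$ consist of the points $x$ at which $\eta(x)\notin O$ or one of the determinants in (A2) vanishes. By Lemma 2 and (A2), $N$ is contained in a countable union of zero sets of nonzero analytic functions, and so it is null.

Now let $\gamma$ be a nonconstant analytic curve with $\gamma(0)\notin N$. Any $d$ rational combinations of the entries of $z$ with linearly independent coefficient vectors form a coordinate system near $\gamma(0)$. They cannot all be constant on $\gamma$. Consequently, at least $M-d+1$ entries of $z\circ\gamma$ are linearly independent over $\mathbb Q$ modulo constants.

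Let $Z\subset\mathbb C^n$ be the Zariski closure of the curve $\eta\circ\gamma$. It is irreducible, and Proposition 3 yields
$$
\dim Z\ \ge\ M-d+2\ =\ n-2d+2 .
$$
As $Z$ meets $O$, the closure of $\pi(Z\cap O)$ has dimension at least
$$
(n-2d+2)-(n-3d+1)=d+1 .
$$
The ratios of the functions $q_i\circ\eta\circ\gamma$ therefore generate a field of transcendence degree at least $d+1$. So these functions span a linear space of dimension at least $d+2$. Each of them has the form $\langle\xi,u\circ\gamma\rangle$ with $\xi\in V^\perp$, which proves the proposition. ∎

### D. First and second derivatives

**Lemma 4.** *Let $V\subset\mathbb R^S$ have codimension at least $9d^2$, and denote classes modulo $V$ by a bar.*

*(i) For almost every $x$, the vectors $\bar u,\partial_1\bar u,\dots,\partial_d\bar u$ are linearly independent at $x$. In classification, so are $\partial_1\bar\psi,\dots,\partial_d\bar\psi$, where $\psi=\psi_y$.*

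*(ii) In classification, let $A(x)$ be the range of the derivative of $\bar\psi$ at $x$. For a dense set of $x$, no $v\in\mathbb R^d\setminus\{0\}$ satisfies $\partial_v\partial_j\bar\psi(x)\in A(x)$ for all $j$.*

*Proof.* (i) By analyticity, it suffices to find one such $x$. If there is none, the map sending $x$ to the line spanned by $\bar u(x)$ has rank less than $d$ wherever it is defined. Its rank is constant on some open set. Through every point of that set passes a nonconstant analytic curve on which $\bar u$ spans only a line, contradicting Proposition 2. The second statement follows from $\partial_j\psi=\rho_y\,\partial_ju+(\partial_j\rho_y)u$.

(ii) Suppose that such a $v$ exists at every point of an open set. By (i), we may assume that $\dim A(x)=d$ there. The existence of $v$ then means that the map $x\mapsto A(x)$ into the Grassmannian has rank less than $d$. On a smaller open set, we obtain through every point a nonconstant analytic curve $\gamma$ along which $A$ is constant. Then
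$$\bar\psi(\gamma(t))\in\bar\psi(\gamma(0))+A(\gamma(0))$$
for all $t$. Since $\rho_y>0$, the vectors $\bar u(\gamma(t))$ span a space of dimension at most $d+1$. This again contradicts Proposition 2. ∎

## IV. Free coefficients and the proof of Theorem 2

### A. From competing batches to a local diffeomorphism

**Lemma 5.** *Let $G:\mathbb R^k\to\mathbb R^p$ and $G':\mathbb R^{k'}\to\mathbb R^p$ be analytic, with $k'\le k$, and suppose that $G$ is an immersion at some point. Let $D\subset\mathbb R^k\times\mathbb R^{k'}$ be closed. Assume that the set of $s$ for which $G(s)=G'(s')$ for some $s'$ with $(s,s')\notin D$ is not null.*

*Then $k'=k$, and there is an analytic diffeomorphism $F$ from a nonempty open set $\Omega\subset\mathbb R^k$ onto an open subset of $\mathbb R^k$ such that $G=G'\circ F$ on $\Omega$. Moreover, for all $s\in\Omega$, we have $(s,F(s))\notin D$, and the derivatives $dG(s)$ and $dG'(F(s))$ are injective with the same range.*

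We apply this with $D$ the set of pairs of batches that are reorderings of each other. We will freely shrink $\Omega$, and take it to be a product of balls.

### B. Proof of Theorem 2

The substitution $r=f(x)-y$ is a diffeomorphism of the sample space. We may therefore work with
$$G(x,r)=\sum_{i=1}^Br_i\,u(x_i).$$
Let $U(x_i)$ be the span of $u,\partial_1u,\dots,\partial_du$ at $x_i$. When all $r_i$ are nonzero, the range of $dG$ is $\sum_iU(x_i)$. Applying Lemma 4(i) successively with $V=\sum_{k<i}U(x_k)$, we find points for which this sum has dimension $B(d+1)$. Thus $G$ is an immersion at some point.

Suppose that the theorem fails. There are only finitely many possible sizes for the competing batch, so Lemma 5 provides a diffeomorphism $F(x,r)=(x',r')$ on some $\Omega$, with
$$
\sum_{i=1}^Br_i\,u(x_i)=\sum_{j=1}^Br_j'\,u(x'_j),\qquad 
\bigoplus_iU(x_i)=\bigoplus_jU(x'_j),\tag{4}
$$
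such that $(x',r')$ is never a reordering of $(x,r)$. By (3), we may assume that $\delta_1(x_i)\ne0$ on $\Omega$ for all $i$.

*Claim: $x'$ does not depend on $r$.*

*Proof of Claim.* Otherwise, after shrinking $\Omega$, some derivative $\partial x'_j/\partial r_i$ vanishes nowhere. Take a point of the open set $F(\Omega)$ and let $V=\sum_{k\ne j}U(x'_k)$, which has codimension at least $9d^2$. By moving $x'_j$ alone, we can arrange that it lies outside the null set $N$ of Proposition 2. Let $(x,r)$ be the preimage of the resulting point.

As $r_i$ varies, $x'_j$ traces a nonconstant analytic curve $\gamma$ with $\gamma(0)\notin N$. The space $\bigoplus_iU(x_i)$ does not change along the way, so (4) gives
$$u(\gamma(t))\in V+U(\gamma(0)).$$
This space has dimension $d+1$ modulo $V$, contradicting Proposition 2 and establishing the Claim.

Differentiating the first identity in (4) with respect to $r_i$ now shows that every $u(x_i)$ lies in the span of the $u(x'_j)$. Both families are linearly independent, so they span the same space $\Lambda$. We can thus write
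$$u(x'_j)=\sum_ic_{ji}(x)\,u(x_i)$$
with analytic coefficients. Differentiation with respect to $x_i$ gives
$$
c_{ji}\cdot\operatorname{range}du(x_i)\ \subset\ \Lambda+\operatorname{range}du(x'_j).
$$
Modulo $\Lambda$, the spaces $\operatorname{range}du(x_i)$ have dimension $d$ and are independent, while the right-hand side has dimension $d$. Hence, for each $j$, exactly one $c_{ji}$ is nonzero.

For this $i$, (3) gives $\delta_1(x_j')\hat x'_j=c_{ji}\,\delta_1(x_i)\hat x_i\neq0$, and so $x'_j=x_i$. The $x_j'$ are distinct, so they are a reordering of the $x_i$. By linear independence and (4), the coefficients agree as well. This contradiction completes the proof. ∎

### C. Proof of Corollary 1

For every training set, $\vartheta=\sum_i\alpha_iu(x_i)$ for some coefficients $\alpha_i$. For almost all inputs, the Gram matrix $K$ of the $u(x_i)$ is invertible, and then
$$\alpha=(K+\lambda I)^{-1}\big(y_i-f(x_i)\big)_{i}.$$
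On this set, $(x,y)\mapsto(x,\alpha)$ is a diffeomorphism. Theorem 2, in the variables $(x,r)$ used in its proof, shows that $\vartheta$ determines $(x,\alpha)$ up to order for almost every training set. The labels are then given by $y_i=f(x_i)+((K+\lambda I)\alpha)_i$. ∎

## V. Discrete labels and the proof of Theorem 1

Fix the labels and let $G(x)=\sum_i\psi_{y_i}(x_i)$. Write $A_i=\operatorname{range}d\psi_{y_i}(x_i)$. Applying Lemma 4(i) successively with $V=\sum_{k<i}A_k$ shows that $G$ is an immersion at some point.

Suppose that the theorem fails. There are only finitely many possible label sequences for the competing batch. Lemma 5 therefore provides labels $y'_1,\dots,y'_B$ and a diffeomorphism $F(x)=x'$ on some $\Omega$, with
$$
\sum_{i=1}^B\psi_{y_i}(x_i)=\sum_{j=1}^B\psi_{y'_j}(x'_j),\tag{5}
$$
such that the two batches are never reorderings of each other. Denote the right-hand side by $G'(x')$. Let $E_i$ and $E'_j$ be the coordinate subspaces of $\mathbb R^{Bd}$ corresponding to $x_i$ and $x'_j$.

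### A. The derivative of $F$ splits

*Claim 1: After shrinking $\Omega$, the ranks $n_{ij}$ of $\partial x'_j/\partial x_i$ are constant, and $\sum_jn_{ij}=d$ for every $i$.*

*Proof of Claim 1.* Let $O_i$ be the sum of $\operatorname{range}dG=\sum_kA_k$ and the span of the second derivatives of $\psi_{y_i}$ at $x_i$. Shrink $\Omega$ so that all $n_{ij}$ and all $\dim O_i$ are constant. For $k\ne i$, consider the condition
$$
\text{no }v\ne0\text{ satisfies }\ \partial_v\partial_j\psi_{y_k}(x_k)\in O_i\ \text{ for all }j=1,\dots,d.\tag{6}
$$
This condition is open on $\Omega$.

It also holds on a dense set. Indeed, fix all points other than $x_k$. Then $O_i=V+A_k$, where $V$ does not depend on $x_k$ and has codimension at least
$$
p-(B-1)d-\tfrac12d(d+1)\ \ge\ 9d^2,
$$
so Lemma 4(ii) applies. We may thus assume that (6) holds on $\Omega$ for all $i\ne k$.

Fix $i$ and a point of $\Omega$. Let $Q$ and $Q'$ be the second derivatives of $G$ and $G'$, viewed as bilinear maps with values in $\mathbb R^S/O_i$. Since $\operatorname{range}dG'=\operatorname{range}dG\subset O_i$, the chain rule gives
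$$Q(v,w)=Q'(dF\,v,\,dF\,w).$$
The map $Q$ is block diagonal. Its $i$th block vanishes, and its other blocks have trivial null space by (6). The null space of $Q$ is therefore $E_i$, and that of $Q'$ is $dF(E_i)$.

But $Q'$ is block diagonal too, so its null space is a direct sum of subspaces of the $E'_j$. These subspaces are the projections of $dF(E_i)$ and have dimensions $n_{ij}$. This proves Claim 1.

### B. Each sample moves only one competing sample

*Claim 2: For every $i$, exactly one $n_{ij}$ is nonzero.*

*Proof of Claim 2.* Fix all points other than $x=x_i$, and write $\psi=\psi_{y_i}$. By the constant rank theorem, each $x'_j$ is locally a function of $s_j(x)$, where $s_j$ is a submersion into $\mathbb R^{n_{ij}}$. As $dF$ is injective and $\sum_jn_{ij}=d$, the $s_j$ together form a coordinate system.

Suppose that two of the $n_{ij}$ are nonzero. By (5), there are then coordinates $(s,t)$, with both groups nonempty, in which $\psi$ is the sum of a function of $s$ and a function of $t$.

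By (3), $\psi$ contains the blocks $c_\nu\hat x$, where $c_\nu=\rho_{y_i}\delta_\nu$ for $\nu=1,2$. Restrict to an open set on which $c_1c_2\ne0$. Let $\partial$ be a partial derivative in one of the variables $s$, and $\partial'$ one in the variables $t$. Then $\partial\partial'(c_\nu\hat x)=0$. The first coordinate of this identity reads $\partial\partial'c_\nu=0$, and the remaining coordinates become
$$
\frac{\partial c_\nu}{c_\nu}\,\partial'x+\frac{\partial'c_\nu}{c_\nu}\,\partial x+\partial\partial'x=0 .
$$
Subtract these equations for $\nu=1,2$. The vectors $\partial x$ and $\partial'x$ are linearly independent, so
$$\partial(c_1/c_2)=\partial'(c_1/c_2)=0.$$
This holds for all choices of $\partial$ and $\partial'$. Hence $\delta_1/\delta_2$ is constant on an open set, contradicting (3). This proves Claim 2.

### C. Conclusion of the proof

Since $dF$ is invertible, Claim 2 allows us to reorder the competing batch so that $x'_i$ is a function of $x_i$ alone. Fix $i$ and drop it from the notation. By (5),
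$$\psi_{y'}(x')-\psi_y(x)$$
is constant. In the two blocks (3), this reads
$$
c'_\nu\hat x'-c_\nu\hat x=k_\nu,\qquad\nu=1,2,\tag{7}
$$
where $c'_\nu$ is the coefficient of $\hat x'$ in $\psi_{y'}(x')$ and $k_1,k_2\in\mathbb R^{d+1}$ are constant.

Suppose that $x'\ne x$ on an open set, on which we may assume $c_1c_2\neq0$. Then $\hat x$ and $\hat x'$ are linearly independent, so $k_1$ and $k_2$ are nonzero.

- If $k_1,k_2$ are linearly independent, their span contains $\hat x$ for all $x$ in an open set. This is impossible because $d\ge2$.
- If $k_2=\lambda k_1$, then (7) gives $c_2=\lambda c_1$, contradicting (3).

Therefore $x'=x$.

Finally, $\psi_{y'}(x)-\psi_y(x)=\nabla_S(f_y-f_{y'})$. The block of this vector belonging to the first neuron is a constant vector of the form $\delta(x)\hat x$, which forces $\delta=0$ on an open set. If $y\ne y'$, however, then $\delta=\Delta^1_1\circ\eta$, where $\Delta^1_1$ is formed as in regression with output weights $a_y-a_{y'}$. This function is nonzero by (A1), (2), and Lemma 2. Hence $y'=y$.

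The two batches are thus reorderings of each other. This contradiction proves Theorem 1. ∎

## References

[1] L. Zhu, Z. Liu, and S. Han, "Deep leakage from gradients," *NeurIPS*, 2019.

[2] J. Geiping, H. Bauermeister, H. Dröge, and M. Moeller, "Inverting gradients: How easy is it to break privacy in federated learning?" *NeurIPS*, 2020.

[3] L. T. Phong, Y. Aono, T. Hayashi, L. Wang, and S. Moriai, "Privacy-preserving deep learning via additively homomorphic encryption," *IEEE Trans. Inf. Forensics Security*, vol. 13, 2018.

[4] X. Pan, M. Zhang, Y. Yan, J. Zhu, and M. Yang, "Exploring the security boundary of data reconstruction via neuron exclusivity analysis," *USENIX Security*, 2022.

[5] Z. Wang, J. D. Lee, and Q. Lei, "Reconstructing training data from model gradient, provably," *AISTATS*, 2023.

[6] D. I. Dimitrov, M. Baader, M. N. Müller, and M. Vechev, "SPEAR: Exact gradient inversion of batches in federated learning," *NeurIPS*, 2024.

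[7] L. Fowl, J. Geiping, W. Czaja, M. Goldblum, and T. Goldstein, "Robbing the fed: Directly obtaining private data in federated learning with modified models," *ICLR*, 2022.

[8] J. Zhu and M. Blaschko, "R-GAP: Recursive gradient attack on privacy," *ICLR*, 2021.

[9] N. Haim, G. Vardi, G. Yehudai, O. Shamir, and M. Irani, "Reconstructing training data from trained neural networks," *NeurIPS*, 2022.

[10] N. Loo, R. Hasani, M. Lechner, A. Amini, and D. Rus, "Understanding reconstruction attacks with the neural tangent kernel and dataset distillation," *ICLR*, 2024.

[11] L. Iurada, S. Bombari, T. Hashimoto, and M. Mondelli, "A law of data reconstruction for random features (and beyond)," arXiv preprint, 2025.

[12] L. Chiantini and C. Ciliberto, "Weakly defective varieties," *Trans. Amer. Math. Soc.*, vol. 354, 2002.

[13] L. Chiantini and G. Ottaviani, "On generic identifiability of 3-tensors of small rank," *SIAM J. Matrix Anal. Appl.*, vol. 33, 2012.

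[14] A. Taveira Blomenhofer and A. Casarotti, "Nondefectivity of invariant secant varieties," arXiv preprint, 2023.

[15] J. Little, "Translation manifolds and the converse of Abel's theorem," *Compositio Math.*, vol. 49, 1983.

[16] J. Ax, "On Schanuel's conjectures," *Ann. of Math.*, vol. 93, 1971.

[17] J. Draisma, "A tropical approach to secant dimensions," *J. Pure Appl. Algebra*, vol. 212, 2008.

[18] E. Bierstone and P. D. Milman, "Semianalytic and subanalytic sets," *Publ. Math. IHÉS*, vol. 67, 1988.

[19] L. Chizat, E. Oyallon, and F. Bach, "On lazy training in differentiable programming," *NeurIPS*, 2019.

## Appendix: proofs of auxiliary results

### A. Proof of Proposition 1

(i) With the labels fixed in classification, the observed gradient is an analytic map to $\mathbb R^p$ from a Euclidean space of dimension greater than $p$. Near almost every point it has constant rank, so its level sets there are manifolds of positive dimension.

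(ii) Choose $v\ne0$ with $W^1v=0$. Let $e_i\in\mathbb R^{m_1}$ be the gradient of the loss of sample $i$ with respect to $z^1$. Since $B>m_1$, there are scalars $\lambda_i$, not all zero, with $\sum_i\lambda_ie_i=0$.

Replace each $x_i$ by $x_i+t\lambda_iv$. This leaves all hidden activations unchanged. Only the gradient with respect to $W^1$ could be affected, and it changes by $t(\sum_i\lambda_ie_i)v^T=0$. Only finitely many values of $t$ give a reordering of the original batch. ∎

### B. Proof of Lemma 1

Condition (A1) clearly holds almost everywhere. For (A2), fix $Q$. At $x=0$ and with zero biases, the block of $\partial z/\partial x$ belonging to layer $l$ is $W^l\cdots W^1$. In classification, the last block is the matrix of output weights times $W^L\cdots W^1$.

Let $J$ be any $M\times d$ matrix whose blocks $J^1,\dots,J^L$ have rank $d$. We obtain $\partial z/\partial x=J$ by taking $W^1=J^1$ and $W^l=J^l(J^{l-1})^{+}$, where $+$ denotes the pseudoinverse, and by choosing the output weights in the same way. Such matrices $J$ are dense because all $m_l\ge d$, so one of them satisfies $\det(QJ)\ne0$.

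Thus $\det(Q\,\partial z/\partial x)$ is a nonzero analytic function of $(\theta,x)$. By Fubini's theorem, it is a nonzero function of $x$ for almost every $\theta$. There are only countably many $Q$, which completes the proof. ∎

### C. Proof of Lemma 3

Split the coordinates of exponent vectors into blocks $0,\dots,L+1$ according to the layers. Let $\mathcal E_l$ be the part of the given set whose first index is $l$, and consider only those $l$ for which $\mathcal E_l$ is nonempty. Suppose that $\mathcal E_l$ involves $\alpha_l+1$ values of $\nu$ and $\beta_l+1$ values of $\kappa$. Then
$$|\mathcal E_l|\le(\alpha_l+1)(\beta_l+1).$$

Let $D_l$ be the span of the differences of elements of $\mathcal E_l$. By (2), it is supported in blocks $l-1$ and $l$. Its projections onto these blocks have dimensions $\beta_l$ and $\alpha_l$, respectively.

- The projection onto block $l$ annihilates $D_k$ for all $k<l$. Hence $\sum_l\alpha_l\le\dim\sum_lD_l\le R$.
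- The projection onto block $l-1$ annihilates $D_k$ for all $k>l$. Hence $\sum_l\beta_l\le R$.

Finally, the affine function "$2$ minus the degree in block $l-1$" vanishes on $\mathcal E_k$ for $k<l$, and vanishes nowhere on $\mathcal E_l$. Representatives of the nonempty $\mathcal E_l$ are therefore affinely independent, so there are at most $R+1$ such $l$. Altogether,
$$
\sum_l|\mathcal E_l|\ \le\ \sum_l(\alpha_l\beta_l+\alpha_l+\beta_l+1)\ \le\ R^2+3R+1 .
$$
∎

### D. Proof of Lemma 5

The set $\{(s,s')\notin D:G(s)=G'(s')\}$ is an analytic subset of an open set, and hence a countable union of analytic submanifolds [18]. If the projection to $s$ had rank less than $k$ everywhere on each of them, its image would be null. So the projection is a submersion at some point of one of these submanifolds. It then has an analytic local section $s\mapsto(s,F(s))$ on an open set $\Omega$.

As $G$ is analytic and an immersion somewhere, it is an immersion on a dense open set, and we may assume this on $\Omega$. The identity $dG=dG'\circ dF$ shows that $dF$ is injective. Thus $k'=k$ and $dF$ is invertible, so $dG'$ is injective with the same range as $dG$. Shrinking $\Omega$ makes $F$ a diffeomorphism onto its image. ∎
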